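\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sub}{\underline{\mathcal{E}}}
\newcommand{\Sup}{\overline{\mathcal{E}}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\cond}[1]{\medskip\noindent{\bf #1}:}

\title{The Lattice of Equilibria in Trading Networks with Frictions:\\ Beyond the Laws of Aggregate Demand and Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lattice theorem for competitive equilibria in trading networks with frictions is established without the laws of aggregate demand and supply. It suffices that payments are bounded and that full substitutability holds in a coherent form, which adds to the usual condition only at prices where a firm is indifferent. Coherence is also necessary: if a firm violates it, the lattice theorem fails in a network made of copies of that firm and of quasi-linear, fully substitutable firms. Side-optimal equilibria exist if willingness to pay is bounded. The two laws turn out to be exactly what is needed for the lattice to be a sublattice of the price space.

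\emph{JEL-classification:} C78, D47, D52, L14
\end{abstract}

\section{Introduction}
With quasi-linear utility, substitutability is all that is needed for the equilibrium prices of a trading network to form a lattice \citep{Hatfield2013}. With income effects or frictions, more has been assumed. \citet{Schlegel2022} proves that equilibrium prices form a sublattice of the price space if firms satisfy full substitutability and the laws of aggregate demand and supply. The two laws are a substantial restriction. Given substitutability, they forbid a firm to react to a more expensive input by keeping it and buying a second input as well, and so they exclude simple cases of inferior inputs. Schlegel shows by example that they cannot just be dropped. In that example, however, a firm is willing to pay an arbitrarily high price for a trade.

In this paper, we determine which preferences the lattice theorem requires once payments are bounded. The answer is a pure substitutability condition that we call \emph{coherent full substitutability}. It is implied by Schlegel's assumptions. Where demand is single-valued it asks for nothing beyond full substitutability, and every fully substitutable utility function has a coherent version with the same indirect utility. We show that
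\begin{itemize}
\item[-] under coherent full substitutability and bounded payments, the equilibrium prices form a non-empty lattice in the usual order (Theorem~\ref{lattice}),
\item[-] if willingness to pay is bounded, one of the three parts of the condition yields a seller-optimal equilibrium, and another one a buyer-optimal equilibrium (Theorem~\ref{extreme}),
\item[-] every violation of the condition destroys the lattice in some network whose other firms are copies of the violating firm or are quasi-linear and fully substitutable (Theorem~\ref{converse}),
\item[-] Schlegel's assumptions are necessary, in the same sense, for the lattice to be a sublattice, and also for the lattice theorem and the rural hospitals theorem to hold together (Theorem~\ref{laws}).
\end{itemize}
Thus, among utility functions with bounded payments, the coherent ones form the largest domain for the lattice theorem that contains the standard quasi-linear preferences. One might have hoped that full substitutability alone is enough once payments are bounded. This is false, even in two-sided markets (Example~\ref{notFS}).

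Without the two laws, the coordinate-wise maximum of two equilibria need not be an equilibrium, so the counting argument of \citet{Schlegel2022} is not available. We construct the join by an ascending auction that starts at the coordinate-wise maximum and is stopped by a price ceiling. For the converse we use a dichotomy. If a firm never reacts perversely to a price increase, a short direct argument applies. If it does so even once, copies of the firm can serve as switches, from which we assemble networks that detect any violation of coherence.

Section~\ref{model} contains the model and the substitutability conditions, Section~\ref{results} the main results, and Section~\ref{appl} applications to two-sided markets. Proofs that are not in the main text are in the appendix.

\subsection{Related Literature}
Lattice theorems for markets with transfers were proved by \citet{DemangeGale1985} for one-to-one matching with general utility, and by \citet{Gul1999} and \citet{Hatfield2013} for quasi-linear utility. Trading networks with frictions are due to \citet{Fleiner2019}, who prove that equilibria exist. \citet{Baldwin2020} study existence with income effects under a weaker substitutability condition. The closest work to ours is \citet{Schlegel2022}, whose model we use.\footnote{Numbered results and examples of that paper are quoted from its preprint version, arXiv:1808.07924.}

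\citet{Galichon2022} show that the equilibrium prices of a correspondence form a sublattice if it satisfies unified gross substitutes and is nonreversing. Nonreversingness plays the role of the two laws, and our ``reversals'' are closely related to its failure. The first two parts of our condition are unified gross substitutes for comparable prices, and Lemma~\ref{join} is their observation that subsolutions are closed under maxima. These two parts do not suffice for a lattice (Example~\ref{notUGS}). The third part is a linking property of the kind known from generalized matroids \citep{FrankTardos1988}.

Our results have counterparts in models without transfers and with strict preferences. There, substitutability alone gives a lattice of stable matchings \citep{Blair1988} and side-optimal outcomes in supply chains \citep{Ostrovsky2008}. Obtaining a lattice from subsolutions and supersolutions is the idea behind the theorem of \citet{Tarski1955}. Auctions with vanishing increments go back to \citet{KelsoCrawford1982}. The maximal domain theorems of \citet{Gul1999} and \citet{Hatfield2013} concern the existence of equilibria, whereas ours concerns their order structure.

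\section{Model}\label{model}
A network consists of finitely many {\bf firms} $F$ and finitely many {\bf trades} $\Omega$. Trade $\omega$ has a buyer $b(\omega)$ and a different firm $s(\omega)$ as its seller. For $\Psi\subseteq\Omega$, we write $\Psi_{\to f}$ for the trades in $\Psi$ that $f$ buys ({\bf upstream} trades), $\Psi_{f\to}$ for those that it sells ({\bf downstream} trades), and $\Psi_f$ for their union. A {\bf terminal buyer} has no downstream trades, and a {\bf terminal seller} has no upstream trades.

The utility $u^f(\Psi,p)$ of a bundle $\Psi\subseteq\Omega_f$ depends only on the prices of the trades in $\Psi$. A bundle is either infeasible, with utility $-\infty$ at all prices, or feasible, and each firm has a feasible bundle. Throughout we assume:
\begin{itemize}
\item {\bf Continuity}: the utility of a feasible bundle is real-valued and continuous in prices.
\item {\bf Monotonicity}: the utility of a feasible bundle $\Psi$ is strictly increasing in $p_\omega$ for $\omega\in\Psi_{f\to}$ and strictly decreasing in $p_\omega$ for $\omega\in\Psi_{\to f}$.
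\end{itemize}
The {\bf indirect utility} is $v^f(p):=\max_\Psi u^f(\Psi,p)$, and the {\bf demand} $D^f(p)$ is the set of maximizers. A {\bf competitive equilibrium} is a pair $[\Psi,p]$ with $\Psi\subseteq\Omega$, $p\in\R^\Omega$ and $\Psi_f\in D^f(p)$ for all $f$. The set of equilibrium price vectors, ordered coordinate-wise, is $\E(u)$.

We write $p\vee q$ and $p\wedge q$ for the coordinate-wise maximum and minimum, and $\chi_A$ for the indicator vector of $A$. We let $[p<q]:=\{\omega:p_\omega<q_\omega\}$ and define $[p=q]$ and $[p\ge q]$ likewise. When a single firm is considered, we often drop the superscript $f$ and restrict prices to $\Omega_f$.

Following \citet{SunYang2006} and \citet{Hatfield2013,Hatfield2019}, think of a trade as an object that initially belongs to its seller. A firm that executes $\Psi$ then {\bf holds} the objects
$$h^f(\Psi):=\Psi_{\to f}\cup(\Omega_{f\to}\setminus\Psi).$$
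Let $H^f(p):=\{h^f(\Psi):\Psi\in D^f(p)\}$. Then $p\in\E(u)$ if and only if there are sets $A_f\in H^f(p)$ such that each object is held by exactly one firm. Let $W^f(p)$ be the union and $S^f(p)$ the intersection of the sets in $H^f(p)$.

\begin{lemma}\label{basic}
For each firm the following holds.
\begin{enumerate}
\item $H(q)\subseteq H(p)$ for all $q$ close enough to $p$. Hence $\{p:A\in H(p)\}$ is closed for each $A$.
\item If $\omega\in W(p)$ and $t>0$, then $\omega\in S(p-t\chi_\omega)$.
\item The set of prices with $|H(p)|=1$ is open and dense.
\end{enumerate}
\end{lemma}

\begin{remark}\label{mirror}
The {\bf mirror image} of a network interchanges the buyer and seller of each trade and replaces $u^f(\Psi,p)$ by $u^f(\Psi,-p)$. This negates equilibrium prices and replaces holdings by their complements. We use it to pass from a statement to its dual.\qed
\end{remark}

\subsection{Full Substitutability}
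\subsubsection{The Standard Conditions}
In terms of holdings, the conditions used by \citet{Schlegel2022} read as follows. Call $p\le q$ an \emph{upstream pair} if the two vectors differ only in upstream prices, and a \emph{downstream pair} if they differ only in downstream prices.

\cond{Weak Full Substitutability (weak FS)} For each upstream or downstream pair with $H(p)=\{A\}$ and $H(q)=\{B\}$, we have $A\cap[p=q]\subseteq B$.

\cond{Full Substitutability (FS)} For each upstream pair and $B\in H(q)$, some $A\in H(p)$ satisfies $A\cap[p=q]\subseteq B$. For each downstream pair and $A\in H(p)$, some $B\in H(q)$ satisfies the same inclusion.\footnote{Schlegel allows different witnesses for the upstream and the downstream part of the inclusion. None of our statements depends on this difference.}

\cond{Law of Aggregate Demand (LAD)} For each upstream pair and $B\in H(q)$, some $A\in H(p)$ satisfies $|A|\ge|B|$.

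\cond{Law of Aggregate Supply (LAS)} For each downstream pair and $A\in H(p)$, some $B\in H(q)$ satisfies $|A|\ge|B|$.

\medskip
For quasi-linear utility, weak FS implies the other three conditions \citep{Hatfield2019}. The next lemma is a convenient form of weak FS.

\begin{lemma}\label{mono}
Weak FS holds if and only if $W(p)\cap[p=q]\subseteq W(q)$ for all $p\le q$. In that case also $S(p)\cap[p=q]\subseteq S(q)$ for all $p\le q$.
\end{lemma}

\subsubsection{Coherent Full Substitutability}
A set $Y$ of objects is {\bf keepable} at $p$ if $Y\subseteq A$ for some $A\in H(p)$. A set $X\subseteq\Omega_f$ is {\bf releasable} at $p$ if $X\cap A=\emptyset$ for some $A\in H(p)$.

\cond{Coherent Full Substitutability (CFS)} For all $p\le q$:
\begin{itemize}
\item[(C1)] If $Y\subseteq[p=q]$ is keepable at $p$ and $Y'\subseteq[p<q]$ is keepable at $q$, then $Y\cup Y'$ is keepable at $q$.
\item[(C2)] If $X\subseteq[p=q]$ is releasable at $q$ and $X'\subseteq[p<q]$ is releasable at $p$, then $X\cup X'$ is releasable at $p$.
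\item[(C3)] If $Y$ is keepable at $p$, $X$ is releasable at $p$ and $X\cap Y=\emptyset$, then some $A\in H(p)$ satisfies $Y\subseteq A$ and $X\cap A=\emptyset$.
\end{itemize}
With $Y'=\emptyset$, condition (C1) is the familiar requirement that a firm is willing to keep the objects whose prices have not risen. Coherence adds that this remains so however the firm breaks ties among the objects whose prices have risen. Condition (C2) is the mirror image of (C1). Condition (C3) says that a tie can be broken for some objects and against others at the same time.

\begin{proposition}\label{suff}
\begin{enumerate}
\item CFS implies FS.
\item FS, LAD and LAS together imply CFS.
\item Weak FS implies CFS if each $D^f(p)$ is closed under unions.
\item Weak FS implies (C2) and FS for a terminal buyer, and (C1) and FS for a terminal seller.
\end{enumerate}
\end{proposition}

No version of the two laws is hidden in CFS. The next result shows that all it adds to weak FS concerns ties.

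\begin{proposition}\label{repair}
If $u^f$ satisfies weak FS, there is a continuous and monotonic $\hat u^f$ satisfying CFS that has the same indirect utility and has the same demand wherever $D^f$ is single-valued.
\end{proposition}

\begin{example}\label{inferior}
A terminal buyer has trades $1$ and $2$, and
$$u(\emptyset)=0,\quad u(\{1\},p)=2-2p_1,\quad u(\{2\},p)=1-p_2,\quad u(\{1,2\},p)=2-p_1-p_2 .$$
Utility depends only on the bundle and the total payment. Put $x=p_1$ if trade $1$ is executed and $x=1$ otherwise. Then $u=2(1-x)+\ind{2\in\Psi}(x-p_2)$, which is strictly decreasing in $x$. So the firm buys $1$ if $p_1<1$ and buys $2$ if $p_2<\min\{p_1,1\}$. It declines a trade if the reverse inequality holds, and it may resolve the two ties independently. CFS follows from Lemma~\ref{mono} and part~3 of Proposition~\ref{suff}. LAD fails, since the firm demands only $\{1\}$ at $(0,\frac12)$ and only $\{1,2\}$ at $(\frac34,\frac12)$.\qed
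\end{example}

\section{Results}\label{results}
\subsection{The Lattice Theorem}
We use the following regularity conditions. The first two are due to \citet{Fleiner2019}.

\cond{Bounded willingness to pay (BWP)} There is a $K$ such that, whenever $\Psi\in D^f(p)$, we have $p_\omega<K$ on $\Psi_{\to f}$ and $p_\omega>-K$ on $\Psi_{f\to}$.

\cond{Bounded compensating variations (BCV)} The net payment $\sum_{\omega\in\Psi_{\to f}}p_\omega-\sum_{\omega\in\Psi_{f\to}}p_\omega$ is bounded above over all $(\Psi,p)$ with $u^f(\Psi,p)>u^f(\emptyset)$.

\cond{Bounded payments (BP)} The net payment is bounded above over all $(\Psi,p)$ with $\Psi\in D^f(p)$.

\medskip
BWP implies BP. So does BCV, because a non-empty demanded bundle becomes strictly better than $\emptyset$ when one of its prices improves by $1$.

\begin{theorem}[\bf Lattice Theorem]\label{lattice}
Let each firm satisfy CFS.
\begin{enumerate}
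\item Each non-empty subset of $\E(u)$ that has an upper bound in $\E(u)$ has a least upper bound in $\E(u)$, and dually for lower bounds.
\item If each firm also satisfies BP, then $\E(u)$ is a non-empty lattice, and each of its non-empty bounded subsets has a least upper bound and a greatest lower bound in $\E(u)$.
\end{enumerate}
\end{theorem}

The proof works with two relaxations of equilibrium. Call $p$ a {\bf subsolution}, $p\in\Sub(u)$, if there are $A_f\in H^f(p)$ such that each object is held by at least one firm. Call $p$ a {\bf supersolution}, $p\in\Sup(u)$, if there are $A_f\in H^f(p)$ such that each object is held by at most one firm. Equilibria are both.

\begin{lemma}\label{join}
If each firm satisfies (C1), then $\Sub(u)$ contains the coordinate-wise supremum of each of its non-empty subsets that is bounded above. Under (C2), the dual statement holds for $\Sup(u)$.
\end{lemma}

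\begin{lemma}\label{auction}
\begin{enumerate}
\item Let each firm satisfy CFS. If $p\in\Sub(u)$, $r\in\Sup(u)$ and $p\le r$, then some $z\in\E(u)$ satisfies $p\le z\le r$.
\item Let each firm satisfy (C1) and BP. Then $\E(u)\ne\emptyset$, and for each $p\in\Sub(u)$ some $z\in\E(u)$ satisfies $z\ge p$.
\end{enumerate}
\end{lemma}

Both parts of Lemma~\ref{auction} are proved by raising the price of an object that is held twice. In the first part, a price may reach the ceiling $r$ while the object is still held twice. One of the two firms is then asked to give it up for good. Condition (C2) guarantees that the firm is willing to do so, and (C3) that it need not drop anything else.

\begin{proof}[Proof of Theorem~\ref{lattice}]
Let $P\subseteq\E(u)$ be non-empty, and suppose that the set $R$ of its upper bounds in $\E(u)$ is non-empty. Let $\bar p$ be the coordinate-wise supremum of $P$ and $r$ the coordinate-wise infimum of $R$. Then $\bar p\le r$, and $\bar p\in\Sub(u)$ and $r\in\Sup(u)$ by Lemma~\ref{join}. Lemma~\ref{auction} gives a $z\in\E(u)$ with $\bar p\le z\le r$, and this is the least element of $R$.

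Under BP, Lemma~\ref{join} and the second part of Lemma~\ref{auction} show that $\E(u)\neq\emptyset$ and that $R\ne\emptyset$ whenever $P$ is bounded. The statements on lower bounds follow by Remark~\ref{mirror}.
\end{proof}

To see that the lattice need not be a sublattice, take two buyers as in Example~\ref{inferior}. Each has its own supplier for trade $1$, and a common supplier can sell trade $2$ to at most one of them. Suppliers are quasi-linear with zero cost. Then $(1,\frac12;0,\frac12)$ and $(0,\frac12;1,\frac12)$ are equilibrium prices. At their coordinate-wise maximum, both buyers insist on trade $2$. Their join in $\E(u)$ is $(1,1;1,1)$.

The next example shows that CFS cannot be replaced by FS.

\begin{example}\label{notFS}
A terminal buyer has trades $1,2,3,4$. Let $x$ be its total payment for the trades in $\Psi\cap\{3,4\}$ if this set is non-empty, and $x=1$ otherwise. The bundle of all four trades is infeasible. For the other bundles,
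$$u(\Psi,p)=-x+\begin{cases}0&\text{if }\Psi\cap\{1,2\}=\emptyset,\\ 2-p_i&\text{if }\Psi\cap\{1,2\}=\{i\},\\ 2-\frac12(p_1+p_2)+\frac14(x-|p_1|-|p_2|)&\text{if }\{1,2\}\subseteq\Psi.\end{cases}$$
Suppose first that the formula also applies to the bundle of all four trades. The firm then minimizes $x$ and attains $x^*=\min\{1,p_3,p_4,p_3+p_4\}$. It is willing to buy both $1$ and $2$ exactly if
$$\rho:=2|p_1-p_2|+|p_1|+|p_2|\le x^*.$$
Buying both $3$ and $4$ requires $p_3,p_4\le0$. So the bundle of all four trades is demanded only at $p=0$, and removing it does not change $W$. We have
$$1\in W(p)\iff \rho\le x^*\text{ or }p_1\le\min\{p_2,2\},\qquad 3\in W(p)\iff p_3\le\max\{0,\min\{1,p_4\}\},$$
and symmetrically for $2$ and $4$. These conditions are preserved when other prices rise: $\rho$ is decreasing in $p_2$ for $p_2\le p_1$, and $\rho\le x^*$ implies $p_1\le1$. Hence weak FS holds, and so does FS by Proposition~\ref{suff}. BWP holds as well.

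Take two such buyers. Each has its own three suppliers for trades $1$, $2$ and $3$, and a common supplier can sell trade $4$ to at most one of them. Suppliers are quasi-linear with cost $-1$. There is an equilibrium in which one buyer takes $\{1,2,3\}$ at prices $(0,0,0,0)$ and the other takes $\{1,3,4\}$ at prices $(-1,-1,0,0)$. Interchanging the buyers gives a second equilibrium. Each supplier gains $1$ in at least one of the two. If all suppliers gained in a single equilibrium, some buyer would have to take all four trades. So the two equilibria have no upper bound in $\E(u)$, and no equilibrium is best for all suppliers.\qed
\end{example}

Some bound on payments is needed as well \citep[Example~2]{Schlegel2022}. In fact, without such a bound there is no largest domain, as the next example shows. It combines firms covered by Theorem~\ref{lattice} with a firm covered by Schlegel's theorem.

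\begin{example}\label{unbounded}
A terminal seller has trades $1,2,3$. With $x=\sum_{i\in\Psi\cap\{1,2\}}p_i$, its utility is $2x+\ind{3\in\Psi}(2-e^{-p_3}-x)$. As in Example~\ref{inferior}, it satisfies CFS and BWP. Trades $1$ and $2$ have separate quasi-linear buyers with value $1$. For the buyer of trade $3$ the empty bundle is infeasible, so that it satisfies FS, LAD and LAS but not BP. Both $(1,0,0)$ and $(0,1,0)$ are equilibrium prices. They have no upper bound in $\E(u)$, because trade $3$ is not supplied if $p_1,p_2\ge1$.\qed
\end{example}

\subsection{Extremal Equilibria}
An equilibrium price vector is {\bf seller-optimal} if it maximizes $v^f$ over $\E(u)$ for all terminal sellers $f$ simultaneously, and {\bf buyer-optimal} if it does so for all terminal buyers.

\begin{theorem}[\bf Existence of Extremal Equilibria]\label{extreme}
Let each firm satisfy BWP with constant $K$.
\begin{enumerate}
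\item If each firm satisfies (C1), there is a seller-optimal $\bar p\in\E(u)$, and it can be chosen such that $\bar p\ge p\wedge K\chi_\Omega$ for all $p\in\E(u)$.
\item If each firm satisfies (C2), there is a buyer-optimal $\underline p\in\E(u)$, and it can be chosen such that $\underline p\le p\vee(-K\chi_\Omega)$ for all $p\in\E(u)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under FS, LAD and LAS, \citet[Theorem~2]{Schlegel2022} obtains extremal equilibria from BCV. Without the two laws, BCV is not enough. Let $f$ buy trade $1$ from $g$, sell trade $2$ to $g$, and buy trade $3$ from a quasi-linear seller with zero cost. Firm $g$ obtains $0$ from no trade and $p_1-p_2$ from both trades, and its other bundles are infeasible. With $x=\ind{2\in\Psi}\,p_2$ and $\psi(x)=1-e^{-x}$, let
$$u^f=\psi(x)+\ind{1\in\Psi}(x-p_1)+\ind{3\in\Psi}(\psi(x)-p_3).$$
As in Example~\ref{inferior}, CFS holds. BCV holds because $\psi(x)\le\min\{x,1\}$, so that $u^f$ exceeds net receipts by at most $2$. For each $t\ge0$, the vector $(t,t,\psi(t))$ is in $\E(u)$. The seller's equilibrium utilities therefore have supremum $1$, which is not attained.\qed
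\end{remark}

\subsection{Necessity of the Conditions}\label{nec}
The converse results use only a simple type of quasi-linear firm. A {\bf dealer} $g$ is described by marginal values $m_1\ge\dots\ge m_{|\Omega_g|}$ and offsets $c\in\R^{\Omega_g}$. Up to a constant, its utility is its net receipts plus $\sum_{k\le|A|}m_k-\sum_{\omega\in A}c_\omega$, where $A$ is the set that it holds. Thus
$$H^g(p)=\operatorname*{argmax}_{A\subseteq\Omega_g}\Big(\sum_{k\le|A|}m_k-\sum_{\omega\in A}(p_\omega+c_\omega)\Big).$$
We call $p_\omega+c_\omega$ the \emph{effective price} of $\omega$. An object is in $W^g(p)$ exactly if its effective price is at most $m_{k+1}$, where $k$ objects are effectively strictly cheaper. So dealers satisfy weak FS, and being quasi-linear, they satisfy FS, LAD and LAS. They also satisfy BWP and BCV.

A {\bf test network} for $u^f$ consists of finitely many copies of $f$ and finitely many dealers, each dealer having at most four trades. We count the empty set as a lattice and as a sublattice.

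\begin{theorem}[\bf Necessity of Coherence]\label{converse}
If the equilibrium prices form a lattice in each test network for $u^f$, then $u^f$ satisfies CFS.
\end{theorem}

Only continuity and monotonicity are assumed of $u^f$. Theorems~\ref{lattice} and~\ref{converse} together give the following characterization.

\begin{corollary}[\bf Largest Domain]
Let $\mathcal U$ be a class of utility functions satisfying BP that contains the dealers and is closed under renaming trades. Equilibrium prices form a lattice in each network with utility functions from $\mathcal U$ if and only if each member of $\mathcal U$ satisfies CFS.
\end{corollary}

In particular, (C3) cannot be dispensed with, since it does not follow from the other conditions.

\begin{example}\label{notUGS}
A firm buys trades $1,2$ and sells trades $3,4$. Let $\phi(\emptyset,p)=0$ and $\phi(\Xi,p)=1-\frac1{|\Xi|}\sum_{\omega\in\Xi}p_\omega$ for $\Xi\ne\emptyset$. The utility function
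$$\phi(\Psi\cap\{1,2\},p)+\phi(\Psi\cap\{3,4\},-p)$$
satisfies weak FS and BWP, and its demand is closed under unions. So it satisfies CFS. Now make the bundle of all four trades infeasible. This bundle corresponds to holding $\{1,2\}$, and whenever that was optimal, so were holding $\{1,2,3\}$ and holding $\{1\}$. The keepable and releasable sets are therefore unchanged, and (C1) and (C2) still hold. But (C3) fails at $p=0$ for $Y=\{1,2\}$ and $X=\{3,4\}$.\qed
\end{example}

Finally, we identify what the two laws add. The {\bf rural hospitals theorem} holds in a network if, for each equilibrium $[\Psi,p]$ and each $p'\in\E(u)$, there is an equilibrium $[\Psi',p']$ with $|\Psi_{\to f}|-|\Psi_{f\to}|=|\Psi'_{\to f}|-|\Psi'_{f\to}|$ for all $f$. Theorem~1 of \citet{Schlegel2022} states that, if all firms satisfy FS, LAD and LAS, then $\E(u)$ is a sublattice of $\R^\Omega$ and the rural hospitals theorem holds. We prove the converse.

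\begin{theorem}[\bf Necessity of the Two Laws]\label{laws}
The following are equivalent.
\begin{enumerate}
\item $u^f$ satisfies FS, LAD and LAS.
\item In each test network for $u^f$, the equilibrium prices form a sublattice of the price space.
\item In each test network for $u^f$, the equilibrium prices form a lattice and the rural hospitals theorem holds.
\end{enumerate}
\end{theorem}

\section{Applications}\label{appl}
\subsection{Two-sided Matching Markets}
Let hospitals be terminal buyers, and let doctors be terminal sellers whose feasible bundles contain at most one trade. Doctors then satisfy FS, LAD and LAS. For hospitals, weak FS is the gross substitutes condition at prices where demand is single-valued. Proposition~\ref{suff} and Theorems~\ref{lattice} and~\ref{extreme} yield:

\begin{corollary}
Let all agents satisfy BWP. If hospitals satisfy weak FS, there is a hospital-optimal equilibrium. If they satisfy CFS, equilibrium salaries form a lattice, and there is also a doctor-optimal equilibrium.
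\end{corollary}

The first statement needs neither a law of aggregate demand nor any assumption on ties. Example~\ref{notFS} shows that the two sides really differ in this respect.

\subsection{Object Allocation with Uniform Pricing}
Let a finite set of goods be offered to finitely many buyers with continuous and monotonic utility. A non-negative vector $P$ of prices for the goods is {\bf Walrasian} if the buyers demand pairwise disjoint bundles at $P$ such that each unsold good has price zero.

\begin{corollary}
If the buyers satisfy weak FS and BWP, there is a smallest Walrasian price vector. If they satisfy CFS and BWP, the Walrasian price vectors form a lattice.
\end{corollary}
\begin{proof}
Give each good $x$ a quasi-linear seller with zero cost who can sell it to at most one buyer, and create a trade $(x,f)$ for each buyer $f$. If $P$ is Walrasian, then $\iota(P)_{x,f}:=P_x$ defines an element of $\E(u)$. If $p\in\E(u)$, then $\pi(p)_x:=\max\{0,\max_fp_{x,f}\}$ is Walrasian, because passing to these prices only raises the prices of trades that are not executed. Both maps are order preserving, and $\pi\circ\iota$ is the identity. Hence $\pi(\underline p)$, with $\underline p$ from Theorem~\ref{extreme}, is the smallest Walrasian price vector. Under CFS, applying $\pi$ to the join and the meet of $\iota(P)$ and $\iota(P')$ in $\E(u)$ gives the join and the meet of $P$ and $P'$.
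\end{proof}

\section{Conclusion}
The assumptions of the lattice theorem for trading networks with frictions do two separate jobs. When payments are bounded, coherent substitutability is necessary and sufficient for equilibrium prices to form a lattice. The laws of aggregate demand and supply are what makes the lattice operations coordinate-wise and what gives the rural hospitals theorem.

Two questions are left open. We have not shown that (C1) is necessary for the existence of seller-optimal equilibria, so the largest domain for that property may be larger. We have also not studied the incentive properties of side-optimal mechanisms in the absence of the two laws.

\appendix
\section{Proofs for Section~\ref{model}}
\subsection*{Proof of Lemma~\ref{basic}}
\begin{proof}
Part~1 follows from continuity, since there are finitely many bundles.

For part~2, let $\omega\in A\in H(p)$, and let $B$ be a feasible holding with $\omega\notin B$. If the firm is the buyer of $\omega$, lowering $p_\omega$ strictly raises the utility of $A$ and does not affect that of $B$. If it is the seller, the utility of $B$ strictly falls and that of $A$ is not affected. In both cases $B\notin H(p-t\chi_\omega)$.

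In part~3, openness follows from part~1. If $|H(p)|>1$, pick $\omega\in W(p)\setminus S(p)$. By parts~1 and~2, $H(p-t\chi_\omega)\subsetneq H(p)$ for small $t>0$. Finitely many such steps lead to a nearby point with single-valued demand.
\end{proof}

\subsection*{Proof of Lemma~\ref{mono}}
\begin{proof}
The condition on $W$ clearly implies weak FS. For the converse, it suffices to consider $p\le q$ that differ in a single coordinate. Suppose that $\omega\in W(p)\cap[p=q]$ but $\omega\notin W(q)$. By Lemma~\ref{basic}, for small $t>0$ we have $\omega\in S(p-t\chi_\omega)$ and $\omega\notin W(q-t\chi_\omega)$. Both statements survive a small common translation of the two vectors. By part~3 of Lemma~\ref{basic}, the translation can be chosen to make demand single-valued at both. This contradicts weak FS.

Now let $p\le q$ and $\omega\in S(p)\cap[p=q]$. For small $t>0$ we have $\omega\in W(p+t\chi_\omega)$, hence $\omega\in W(q+t\chi_\omega)$, hence $\omega\in S(q)$.
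\end{proof}

\subsection*{Proof of Proposition~\ref{suff}}
Call $Y$ \emph{robustly keepable} at $p$ if there are arbitrarily small $d\ge0$, vanishing outside $Y$, with $Y\subseteq S(p-d)$. Call $X$ \emph{robustly releasable} at $p$ if there are arbitrarily small $d\ge0$, vanishing outside $X$, with $X\cap W(p+d)=\emptyset$.

\begin{lemma}\label{robust}
Under weak FS, the conclusions of (C1), (C2) and (C3) hold whenever the sets in their hypotheses are robustly keepable or robustly releasable, respectively.
\end{lemma}
\begin{proof}
For (C1), choose $d'$ for $Y'$ so small that $q':=q-d'$ satisfies $q'\ge p$ and $H(q')\subseteq H(q)$. Then $Y'\subseteq S(q')$. Next choose $d$ for $Y$ so small that $H(q'-d)\subseteq H(q')$. We have $p-d\le q'-d$ with equality on $Y$, so $Y\subseteq S(q'-d)$ by Lemma~\ref{mono}. Any element of $H(q'-d)$ therefore lies in $H(q)$ and contains $Y\cup Y'$. The statement for (C2) is the mirror image.

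For (C3), choose $d$ for $Y$ and $d'$ for $X$ so small that $H(p-d+d')\subseteq H(p)$. By Lemma~\ref{mono}, $Y\subseteq S(p-d+d')$ and $X\cap W(p-d+d')=\emptyset$.
\end{proof}

\begin{proof}[Proof of the proposition]
\emph{Part 1.} For an upstream pair, apply (C2) with $X=[p=q]\setminus B$ and $X'=\emptyset$. For a downstream pair, apply (C1) with $Y=A\cap[p=q]$ and $Y'=\emptyset$.

\emph{Part 2.} By Lemma~A.1 of \citet{Schlegel2022}, FS, LAD and LAS imply the following invariance property:
\begin{equation}\label{inv}
\text{if $A\in H(p)$, $p'\le p$ on $A$ and $p'\ge p$ outside $A$, then $A\in H(p')$.}
\end{equation}
Let $Y\subseteq A\in H(p)$ and $t>0$. For each $y\in Y$ we have $A\in H(p-t\chi_{Y\setminus\{y\}})$, so $y\in S(p-t\chi_Y)$ by Lemma~\ref{basic}. Thus keepable sets are robustly keepable. Dually, releasable sets are robustly releasable. Now apply Lemma~\ref{robust}.

\emph{Parts 3 and 4.} We first show:
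\begin{itemize}
\item[$(*)$] A keepable set with at most one upstream trade is robustly keepable. A releasable set with at most one downstream trade is robustly releasable.
\end{itemize}
Let $Y\subseteq A\in H(p)$, and lower the prices of the trades in $Y_{f\to}$ by $t>0$ to obtain $p'$. These trades are not executed under $A$. So the utility of $A$ is unchanged, no utility rises, and the utility of each feasible bundle that executes one of them falls. Hence $A\in H(p')$ and $Y_{f\to}\subseteq S(p')$. If $Y$ also contains an upstream trade $y$, then $Y\subseteq S(p'-t'\chi_y)$ for small $t'>0$ by Lemma~\ref{basic}. The second statement in $(*)$ is the mirror image.

Part~4 follows from $(*)$, Lemma~\ref{robust} and the proof of part~1.

For part~3, let $Y,Y'$ be as in (C1), and put $R:=Y\cup Y'$. By $(*)$ and Lemma~\ref{robust}, $R_{f\to}\cup E$ is keepable at $q$ for each $E\subseteq R_{\to f}$ with $|E|\le1$. So for each such $E$, some bundle in $D^f(q)$ executes $E$ and no trade in $R_{f\to}$. The union of these bundles is demanded, and under it the firm holds $R$. This proves (C1), and (C2) is the mirror image.

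Let $X,Y$ be as in (C3). For each $E\subseteq Y_{\to f}\cup X_{f\to}$ with $|E|\le1$, apply $(*)$ and Lemma~\ref{robust} to the sets $Y_{f\to}\cup(E\cap Y)$ and $X_{\to f}\cup(E\cap X)$. This gives a demanded bundle that executes $E$ and no trade in $Y_{f\to}\cup X_{\to f}$. Under the union of these bundles, the firm holds all of $Y$ and nothing of $X$.
\end{proof}

\subsection*{Proof of Proposition~\ref{repair}}
\begin{proof}
Let $\hat u^f(\emptyset):=u^f(\emptyset)$, and for $\Psi\ne\emptyset$ let
$$\hat u^f(\Psi,p):=\frac1{|\Psi|}\sum_{\omega\in\Psi}\ \max_{\Xi:\ \omega\in\Xi\subseteq\Psi}u^f(\Xi,p).$$
The term for $\omega$ is either identically $-\infty$, or it is continuous, weakly monotonic in all prices and strictly monotonic in $p_\omega$. So $\hat u^f$ is continuous and monotonic. Since $u^f\le\hat u^f\le v^f$, the indirect utility is unchanged.

A non-empty $\Psi$ is demanded under $\hat u^f$ exactly if each $\omega\in\Psi$ belongs to a subset of $\Psi$ that is in $D^f(p)$. Thus the new demand is the closure of $D^f(p)$ under unions. It is single-valued exactly where $D^f$ is, and there the two agree. So $\hat u^f$ satisfies weak FS, and part~3 of Proposition~\ref{suff} applies.
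\end{proof}

\section{Proofs of the Sufficiency Results}
\subsection*{Proof of Lemma~\ref{join}}
\begin{proof}
A vector $p$ is a subsolution exactly if $\Omega$ can be partitioned into sets $Y_f\subseteq\Omega_f$ that are keepable for $f$ at $p$. Let $(Y_f)$ and $(Y'_f)$ be such partitions for $p$ and $p'$, and let $q:=p\vee p'$.

By (C1) for $p'\le q$, the set $Y'_f\cap[p<p']$ is keepable at $q$. By (C1) for $p\le q$, so is
$$(Y_f\cap[p\ge p'])\cup(Y'_f\cap[p<p']).$$
These sets partition $\Omega$, so $q\in\Sub(u)$. The supremum of a set that is bounded above is a limit of finite maxima, and $\Sub(u)$ is closed by Lemma~\ref{basic}. The statement for $\Sup(u)$ is the mirror image.
\end{proof}

\subsection*{Proof of Lemma~\ref{auction}}
\begin{proof}
\emph{Part 1.} Since $r\in\Sup(u)$, we can partition $\Omega$ into sets $X_f\subseteq\Omega_f$ that are releasable for $f$ at $r$. Fix a positive integer $n$. Each firm $f$ has counters $k^f_\omega\in\{0,\dots,n\}$ for $\omega\in\Omega_f$, which determine personal prices
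$$q^f_\omega:=p_\omega+\tfrac{k^f_\omega}{n}(r_\omega-p_\omega).$$
It also has a holding $A_f$ and a set $Z_f$ of renounced objects. We maintain the following properties:
\begin{itemize}
\item[(a)] $A_f\in H^f(q^f)$ for all $f$, and each object is held by at least one firm.
\item[(b)] The two counters of each object differ by at most one.
\item[(c)] $Z_f\subseteq X_f\setminus A_f$, and $k^f_\omega=n$ for $\omega\in Z_f$.
\end{itemize}
Initially all counters are zero and all $Z_f$ are empty, and (a) can be satisfied because $p\in\Sub(u)$.

Suppose that some object $\omega$ is held by both its buyer and its seller. If its counters are not both $n$, let $f$ be a party whose counter is smallest, and raise this counter by one. Otherwise, let $f$ be the party with $\omega\in X_f$, and add $\omega$ to $Z_f$.

In both cases, $A_f\setminus\{\omega\}$ is keepable at the updated $q^f$ by (C1). The updated $Z_f$ is releasable at the updated $q^f$ by (C2), since $q^f\le r$ with equality on $Z_f\subseteq X_f$. The two sets are disjoint. By (C3), we can replace $A_f$ by an element of $H^f(q^f)$ that contains $A_f\setminus\{\omega\}$ and is disjoint from $Z_f$. The other party still holds $\omega$, so (a)--(c) are preserved.

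Each step raises a counter or enlarges some $Z_f$. The process therefore stops, and then each object is held exactly once. Let $n\to\infty$ along a subsequence on which the final holdings are constant and the final personal prices converge. By (b), the two prices of each object have the same limit $z_\omega\in[p_\omega,r_\omega]$. By Lemma~\ref{basic}, $A_f\in H^f(z)$ for all $f$, so $z\in\E(u)$.

\emph{Part 2.} Let $K\ge0$ bound the net payments of all firms at demanded bundles, and let $M:=|F|K+|\Omega|$. Start from any $p$ and $A_f\in H^f(p)$ such that $p_\omega<-M$ for each object that nobody holds. This covers all subsolutions, as well as $p=-(M+1)\chi_\Omega$.

Run the same process with personal prices $q^f_\omega=p_\omega+k^f_\omega/n$, unbounded counters and no renouncing. Only (C1) is needed for this. An object that is held remains held, so an object that nobody holds still has its initial price.

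At any stage, let $O$ be the set of objects held twice and $U$ the set of objects held by nobody. Add up the net payments of all firms at their personal prices. An object in $O$ is bought but not sold. An object in $U$ is sold but not bought. Any other object contributes at least $-1$, by (b). Hence
\begin{equation}\label{budget}
\sum_{\omega\in O}q^{b(\omega)}_\omega+\sum_{\omega\in U}(-p_\omega)\le M.
\end{equation}
The terms of the second sum are positive and $q^f\ge p$, so $q^{b(\omega)}_\omega\le M+\|p\|_1$ for $\omega\in O$. Only the smaller personal price of an object in $O$ is ever raised. Thus no personal price exceeds $M+\|p\|_1+1$, and the process stops. At that point $O=\emptyset$, and \eqref{budget} forces $U=\emptyset$. The bound on prices does not depend on $n$, so we obtain $z\in\E(u)$ with $z\ge p$ as in part~1.
\end{proof}

\subsection*{Proof of Theorem~\ref{extreme}}
\begin{proof}
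Let $[\Psi,p]$ be an equilibrium and $p':=p\wedge K\chi_\Omega$. By BWP, $p'=p$ on $\Psi$. Let $\Xi\in D^f(p')$. By BWP, $p'=p$ on $\Xi_{\to f}$, and clearly $p'\le p$ on $\Xi_{f\to}$. Therefore
$$u^f(\Xi,p')\le u^f(\Xi,p)\le u^f(\Psi_f,p)=u^f(\Psi_f,p').$$
So $p'\in\E(u)$, and $v^f(p')=v^f(p)$ for all $f$.

By Lemmas~\ref{join} and~\ref{auction}, $\E(u)$ is non-empty, the supremum of $\{p\wedge K\chi_\Omega:p\in\E(u)\}$ is a subsolution, and some $\bar p\in\E(u)$ lies above it. The indirect utility of a terminal seller is non-decreasing in prices, so $\bar p$ is seller-optimal. The second part is the mirror image.
\end{proof}

\section{Proofs for Section~\ref{nec}}
Fix $u^f$. A {\bf reversal} consists of prices $p^0\le q^0$ and holdings $A^0\in H(p^0)$ and $B^0\in H(q^0)$ with
$$A^0\cap[p^0<q^0]\subsetneq B^0\cap[p^0<q^0].$$
A {\bf partner} with reservation price $m$ is a dealer with a single trade, zero offset and $m_1=m$. It holds its object at prices below $m$, does not hold it at prices above $m$, and is indifferent at $m$. A dealer that is attached to a trade of a copy of $f$ takes the opposite side of that trade.

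\subsection*{Firms without Reversals}
\begin{lemma}\label{norev}
Let $u^f$ have no reversal.
\begin{enumerate}
\item If $B\in H(r)$, $z\le r$ and $[z<r]\subseteq B$, then $B$ is keepable at $z$.
\item If $u^f$ satisfies weak FS, then it satisfies CFS, LAD and LAS.
\end{enumerate}
\end{lemma}
\begin{proof}
The absence of reversals implies, for all $p\le q$:
\begin{align}
[p<q]\text{ keepable at }q&\ \Rightarrow\ [p<q]\subseteq S(p),\label{k}\\
[p<q]\text{ releasable at }p&\ \Rightarrow\ [p<q]\cap W(q)=\emptyset.\label{r}
\end{align}
For part~1, apply \eqref{k} to $z-t\chi_B\le r$. This gives $B\subseteq S(z-t\chi_B)$ for all $t>0$, and Lemma~\ref{basic} shows that $B$ is keepable at $z$.

For part~2, note that by \eqref{k} and \eqref{r} all keepable and releasable sets are robustly so. Lemma~\ref{robust} gives CFS. Next, let $A\in H(p)$, and let $p'<p$ on $A$ and $p'>p$ outside $A$. By \eqref{k}, \eqref{r} and Lemma~\ref{mono},
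\begin{equation}\label{unique}
H(p')=\{A\}.
\end{equation}
Taking limits yields the invariance property \eqref{inv}.

Suppose that $q=p+t\chi_j$ with $t>0$, $H(p)=\{A\}$ and $H(q)=\{B\}$, where $A\ne B$. By \eqref{inv}, a set that is held optimally somewhere on the segment from $p$ to $q$ equals $A$ if it contains $j$, and equals $B$ otherwise. In particular, $j\in A\setminus B$. The segment is connected, so it contains a point $z$ with $H(z)=\{A,B\}$. If $B\setminus A$ contained two objects $k\ne k'$, then (C3) would fail at $z$ for $Y=\{k\}$ and $X=\{k'\}$. Hence $|B|\le|A|$.

Finally, let $p\le q$ and $B\in H(q)$, and join $p$ to $q$ by raising one coordinate at a time. By \eqref{unique} and Lemma~\ref{basic}, there is a small $d$ such that $H(q+d)=\{B\}$, $H(p+d)\subseteq H(p)$, and demand is single-valued at each corner of the path translated by $d$. By the previous paragraph, the element $A$ of $H(p+d)$ satisfies $|A|\ge|B|$. This proves LAD. Starting from a given $A\in H(p)$ instead proves LAS.
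\end{proof}

\begin{lemma}\label{case1}
If $u^f$ has no reversal and the equilibrium prices form a lattice in each test network, then $u^f$ satisfies weak FS.
\end{lemma}
\begin{proof}
We first claim that each $A\in H(p)\cap H(p')$ is keepable at $z:=p\vee p'$. Take one copy of $f$. Attach to each $\omega\in A$ a partner with reservation price $\min\{p_\omega,p'_\omega\}-1$, and to each $\omega\notin A$ a partner with reservation price $z_\omega$. Then $p$ and $p'$ are equilibrium prices, so there is an equilibrium with prices $r\ge z$. In it, no partner holds an object in $A\cup[z<r]$, so the copy holds all of these objects. The claim follows from part~1 of Lemma~\ref{norev}.

Now let $a\in W(p)$ and $j\ne a$. The set $T:=\{t\ge0:a\in W(p+t\chi_j)\}$ is closed and contains $0$. Let $t\in T$ and $q:=p+t\chi_j$. Choose $\delta>0$ with $H(q-\delta\chi_a)\subseteq H(q)$. For all small $\eta>0$, each $A\in H(q-\delta\chi_a+\eta\chi_j)$ lies in $H(q-\delta\chi_a)$. Such an $A$ contains $a$ by Lemma~\ref{basic}, and it lies in $H(q)$. By the claim, $A$ is keepable at $q+\eta\chi_j$, so $t+\eta\in T$. Hence $T=[0,\infty)$, and weak FS follows from Lemma~\ref{mono}.
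\end{proof}

\subsection*{Switches and Relays}
\paragraph{Passive partners.} Let $p\le q$, $A\in H(p)$ and $B\in H(q)$, and let $\omega\notin(A\setminus B)\cap[p<q]$. The \emph{passive partner} for $\omega$ has reservation price
$$p_\omega-1\ \text{ if }\omega\in A\cap B,\qquad p_\omega\ \text{ if }\omega\in B\setminus A,\qquad q_\omega\ \text{ if }\omega\notin B.$$
In each of the states $(A,p)$ and $(B,q)$ of the firm, it is optimal for this partner to hold $\omega$ exactly if the firm does not. Moreover, at the price $q_\omega$ the partner refuses to hold $\omega$ if $\omega\in A\cap B$ or $\omega\in B\cap[p<q]$.

\paragraph{Switches.} Suppose that $u^f$ has a reversal. Fix one, fix $e\in(B^0\setminus A^0)\cap[p^0<q^0]$, and put $\gamma:=q^0_e-p^0_e>0$. The set $(A^0\setminus B^0)\cap[p^0<q^0]$ is empty, so each trade has a passive partner for these two states.

A \emph{switch} is a copy of $f$ with passive partners on all trades except $e$. It is \emph{off} in the state $(A^0,p^0)$ and \emph{on} in the state $(B^0,q^0)$. In both positions, all its firms optimize and all its trades other than $e$ clear. It holds $e$ when on, and not when off. Turning it on weakly raises all its prices and raises the price of $e$ by $\gamma$.

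\paragraph{Relays.} Let $\ell<\ell'\le\ell+\gamma$. A \emph{relay} with levels $\ell,\ell'$ on a trade $\omega$ consists of a switch and a dealer whose two trades are $\omega$ and the trade $e$ of the switch. The dealer has $m_1=\ell'$, $m_2=\ell$ and zero offset on $\omega$. Its offset on $e$ makes the effective price of $e$ equal to $\ell$ when the switch is off, and so to $\ell+\gamma$ when it is on. If $\omega$ has price $\pi$, the dealer's objective takes the following values:
$$\begin{array}{c|cccc}
&\emptyset&\{\omega\}&\{e\}&\{\omega,e\}\\\hline
\text{off}&0&\ell'-\pi&\ell'-\ell&\ell'-\pi\\
\text{on}&0&\ell'-\pi&\ell'-\ell-\gamma&\ell'-\pi-\gamma
\end{array}$$
We read off two facts.
\begin{itemize}
\item[(R1)] With all its own trades clearing, the relay can act on $\omega$ like a partner with reservation price $\ell$ when off, and like a partner with reservation price $\ell'$ when on.
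\item[(R2)] If $e$ has its off price and $\pi>\ell$, no optimal holding of the dealer contains $\omega$. If $e$ has its on price and $\pi<\ell'$, each optimal holding contains $\omega$.
\end{itemize}

\subsection*{Proof of Theorem~\ref{converse}}
\begin{proof}
If $u^f$ has no reversal, then CFS follows from Lemmas~\ref{case1} and~\ref{norev}. So assume that it has one. We use the following observation. If $\E(u)$ is a lattice and $p^1,p^2,r^1,r^2\in\E(u)$, then
\begin{equation}\label{pinch}
p^1\vee p^2=z=r^1\wedge r^2\quad\Rightarrow\quad z\in\E(u).
\end{equation}
Indeed, the join of $p^1$ and $p^2$ in $\E(u)$ lies above $z$ and below both $r^1$ and $r^2$.

\medskip\noindent\emph{Step 1: (C1) holds if $\|q-p\|_\infty\le\gamma$.}
Let $Y$ and $Y'$ be as in (C1), and choose $A\in H(p)$ with $Y\subseteq A$. Among all $B\in H(q)$ with $Y'\subseteq B$, choose one that maximizes $|B\cap Y|$. Suppose that there is an $a\in Y\setminus B$.

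Take two \emph{main} copies of $f$. A main copy is \emph{low} in the state $(A,p)$ and \emph{high} in the state $(B,q)$. For each main copy, attach a relay with levels $p_\omega,q_\omega$ to each $\omega\in(A\setminus B)\cap[p<q]$, and attach the passive partner to each other trade except $a$. We set these relays off when their main copy is low, and on when it is high. By (R1), all trades of the main copy other than $a$ then clear in both states.

Add two \emph{extra} switches and a dealer, the \emph{hub}. The four trades of the hub are the trades $a$ of the two main copies and the trades $e$ of the two extra switches. Its marginal values are $m_1=m_2=m_3=q_a$ and $m_4=q_a-1$. It has zero offset on the trades $a$, whose price is always $p_a=q_a$. Its offsets on the trades $e$ make their effective price $q_a-\gamma$ when off and $q_a$ when on. Consider the following configurations:
$$\begin{array}{c|cccc}
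&\text{main 1}&\text{main 2}&\text{extra 1}&\text{extra 2}\\\hline
p^1&\text{low}&\text{high}&\text{off}&\text{off}\\
p^2&\text{high}&\text{low}&\text{off}&\text{off}\\
r^1&\text{high}&\text{high}&\text{on}&\text{off}\\
r^2&\text{high}&\text{high}&\text{off}&\text{on}\\\hline
z&\text{high}&\text{high}&\text{off}&\text{off}
\end{array}$$
Each trade belongs to exactly one copy of $f$, so each row determines a price vector. In each of the first four rows, exactly one of the hub's four objects is held by a copy of $f$, and that object has the highest effective price, $q_a$. It is optimal for the hub to hold the other three. So these rows are equilibria, and $z\in\E(u)$ by \eqref{pinch}.

At $z$, the hub does not hold both objects $a$. If it did so and omitted an object $e$, exchanging an $a$ for it would gain $\gamma$. If it held all four objects, dropping an $a$ would gain $1$. Hence, in an equilibrium at $z$, some main copy holds a set $C\in H(q)$ with $a\in C$. Its passive partners refuse the objects in $A\cap B$ and in $B\cap[p<q]$. Therefore
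$$C\supseteq Y'\cup(B\cap Y)\cup\{a\},$$
which contradicts the choice of $B$. Thus $Y\cup Y'\subseteq B$.

\medskip\noindent\emph{Step 2: (C1) and (C2) hold.}
For arbitrary $p\le q$, divide the segment from $p$ to $q$ into equal pieces of length at most $\gamma$ in the maximum norm. On each piece, the same prices rise as between $p$ and $q$. Apply Step~1 to $Y$ and $\emptyset$ on all pieces but the last, and to $Y$ and $Y'$ on the last. This gives (C1).

The mirror image of a dealer is a dealer, and the mirror image of a reversal is a reversal. So the same argument applies to the mirror image of $u^f$ and gives (C2).

\medskip\noindent\emph{Step 3: (C3) holds.}
Let $X$ and $Y$ be as in (C3), and take one main copy of $f$. Attach a relay with levels $p_\omega-\gamma,p_\omega$ to each $\omega\in Y$, a relay with levels $p_\omega,p_\omega+\gamma$ to each $\omega\in X$, and a partner with reservation price $p_\omega$ to each other trade. Consider the following configurations:
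$$\begin{array}{c|cccc}
&\text{prices of the main copy}&\text{its holding}&\text{relays on }Y&\text{relays on }X\\\hline
p^1&p&\text{contains }Y&\text{off}&\text{off}\\
p^2&p-\gamma\chi_Y&\text{avoids }X&\text{off}&\text{on}\\
r^1&p&\text{avoids }X&\text{on}&\text{on}\\
r^2&p+\gamma\chi_X&\text{contains }Y&\text{off}&\text{on}\\\hline
z&p&&\text{off}&\text{on}
\end{array}$$
Optimal holdings of the stated kind exist by assumption in rows $p^1$ and $r^1$, by (C2) in row $p^2$, and by (C1) in row $r^2$.

We check market clearing using (R1). In rows $p^1$ and $r^2$, the relays on $Y$ do not hold their objects, and all other counterparties of the main copy are indifferent. In rows $p^2$ and $r^1$, the relays on $X$ hold their objects, and all other counterparties are indifferent. So the four rows are equilibria, and $z\in\E(u)$ by \eqref{pinch}.

By (R2), in an equilibrium at $z$ the relays hold all of $X$ and nothing of $Y$. The main copy therefore holds some $A\in H(p)$ with $Y\subseteq A$ and $X\cap A=\emptyset$.
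\end{proof}

\subsection*{Proof of Theorem~\ref{laws}}
\begin{proof}
Dealers satisfy FS, LAD and LAS, so statement~1 implies statements~2 and~3 by Theorem~1 of \citet{Schlegel2022}. Conversely, each of statements~2 and~3 implies CFS by Theorem~\ref{converse}, and hence FS. By Lemma~\ref{norev}, it remains to show that both statements fail if $u^f$ has a reversal.

For statement~2, take two relays with levels $0,\gamma$ whose dealers are the buyer and the seller of the same trade, and give this trade the price $\gamma/2$. By (R1), turning one relay on and the other off yields an equilibrium, and there are two ways to do so. At the coordinate-wise maximum of these two equilibria, both switches have their on prices. By (R2), both dealers then insist on holding the object, so the maximum is not an equilibrium.

For statement~3, take one switch and attach to its trade $e$ a partner with reservation price $p^0_e+\gamma/2$. Both $p^0$ and $q^0$ are equilibrium prices. The partner holds $e$ in each equilibrium at $p^0$ and in no equilibrium at $q^0$. Its number of trades differs between the two, so the rural hospitals theorem fails.
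\end{proof}

\end{document}
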